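\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ff{\mathbb{F}}
\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\Gm{\mathbb{G}_m}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\ba{\mathbf{a}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title[Elements with given trace and norm]{On the true size of the error term for the number of elements with given trace and norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Moisio and Wan, the number of elements of $\ff_{q^{n+1}}$ with given non-zero trace and norm differs from $(q^n-1)/(q-1)$ by at most $nq^{(n-1)/2}$. It is known that the factor $n$ may be replaced by $\sqrt q$. We show that for most $n$ it may be replaced by $O(\sqrt{\log q})$, for all traces and norms at once. This order is best possible, and in large characteristic the exact factor is $(1+o(1))\sqrt{2\log q}$. We also save a power of $q$ over both known bounds for almost all $n\le X$ as soon as $X\ge q^{30/61+\eps}$, and we give a bound without exceptions for odd $q$ and $n$.
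\end{abstract}

\maketitle

\section{Introduction}
Let $q=p^r$ be a power of a prime $p$. For $a,b\in\ff_q^*$ and $m\ge2$, write $N_m(a,b)$ for the number of elements of $\ff_{q^m}$ whose trace to $\ff_q$ is $a$ and whose norm to $\ff_q$ is $b$. For $n\ge1$, let $\Delta(q,n)$ be the least number such that
$$\left|N_{n+1}(a,b)-\frac{q^n-1}{q-1}\right|\le \Delta(q,n)\,q^{\frac{n-1}2}\qquad\text{for all }a,b\in\ff_q^*.$$
The best estimates so far are the following.

\begin{theorem}\label{old}
Let $n\ge1$ and $d=\gcd(n+1,q-1)$. Then
$$\Delta(q,n)\le n\qquad\text{and}\qquad \Delta(q,n)\le\frac{(q-1-d)\sqrt q+d}{q-1}\le\sqrt q.$$
\end{theorem}

The first bound is due to Moisio and Wan \cite{MW}. It refines a bound of Katz \cite{Ka}, and Moisio \cite{Mo} had proved it when $n+1$ is a power of $p$. The second bound is due to Alvarenga and Borges \cite{AB}. It has order $\sqrt q$ unless $q-1$ divides $n+1$. Lin and Wan \cite{LW} and Wan \cite{Wa} reduced the same problem for \'etale and semisimple algebras to the case of a field, so the results below carry over to such algebras.

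We determine the true size of $\Delta(q,n)$ for most $n$.

\begin{theorem}\label{main}
{\rm(a)} Let $\eta>0$ and $q\ge q_0(\eta)$. For all $n$ outside a set of upper density at most $3/(p^\eta-1)$, and all $a,b\in\ff_q^*$,
$$\left|N_{n+1}(a,b)-\frac{q^n-1}{q-1}\right|\le\left(\sqrt{2(1+\eta)\log q}+2\right)q^{\frac{n-1}2}.$$

{\rm(b)} The upper density of the set of $n$ with $\Delta(q,n)\le\sqrt{2\log q}-(\log q)^{1/4}$ tends to $0$ as $q\to\infty$.
\end{theorem}

Thus for each $\eps>0$ there is a constant $C_\eps$ such that, over every finite field, $\Delta(q,n)\le C_\eps\sqrt{\log q}$ for all $n$ outside a set of upper density $\eps$. As $p\to\infty$, we have $\Delta(q,n)\sim\sqrt{2\log q}$ outside a set of upper density $o(1)$. Some exceptional set is unavoidable; see the remark at the end of Section 2.

The densities in Theorem \ref{main} are taken with $q$ fixed. The next theorem applies to degrees which are small compared with $q$, and to intervals in any position.

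\begin{theorem}\label{power}
Let $\eps>0$ and let $I$ be a set of $L$ consecutive positive integers.

{\rm(a)} If $L\ge q$, then
$$\Big(\frac1L\sum_{n\in I}\Delta(q,n)^4\Big)^{1/4}\ll_\eps q^{\frac7{16}+\eps}.$$

{\rm(b)} If $L\le\sqrt q$ and $k\ge2$ is an integer, then
$$\frac1L\sum_{n\in I}\Delta(q,n)\ll_{k,\eps}q^{\frac12+\eps}\left(\frac{q^2}{L^{k+1}}\right)^{\frac1{4k^2+6k-2}}.$$
\end{theorem}

Part (b) saves a power of $q$ over $\sqrt q$ in every interval whose length is a fixed positive power of $q$. In Corollary \ref{both} we deduce a power saving over $\min(n,\sqrt q)$ for almost all $n\le X$, whenever $X\ge q^{30/61+\eps}$. This reaches into the range $n<\sqrt q$, where the Moisio--Wan bound was the best known.

For odd $q$ and $n$ we also have a bound with no exceptional degrees.

\begin{theorem}\label{odd}
Let $q$ and $n$ be odd, and let $d=\gcd(n+1,q-1)$. Then
$$\Delta(q,n)\le\frac9{10}\sqrt q+\frac d2.$$
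\end{theorem}

This improves both bounds of Theorem \ref{old} when, for example, $n\ge\sqrt q$ and $d\le\sqrt q/10$. One may expect that $\Delta(q,n)\ll_\eps(nq)^\eps$ for every $n$. We do not prove this, and we obtain no power saving for a single prescribed degree.

All three proofs start from the Gauss sum formula of \cite{MW}. Theorem \ref{main} is proved in two steps. We first show that the multiplicative relations among the Gauss sums of $\ff_q$ split along a graph of degree $q^{o(1)}$. A cumulant bound from \cite{FMN} then shows that the error terms behave like Gaussian variables as $n$ varies. For Theorem \ref{power} we average over the substitutions $\chi\mapsto\chi^a$ with $a$ small. This allows us to work with hypergeometric sheaves whose ranks do not depend on $n$. Theorem \ref{odd} comes from the duplication formula for Gauss sums.

\section{Proof of Theorem \ref{main}}

Throughout the paper $N=q-1$, and $\tau(N)\ll_\eps q^\eps$ is the number of divisors of $N$. The letters $\chi,\rho$ denote characters of $\ff_q^*$. At most $y\tau(N)$ of them have order at most $y$. With $\psi$ the canonical additive character, put
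$$G(\chi)=\sum_{x\in\ff_q^*}\psi(x)\chi(x),\qquad g(\chi)=\frac{G(\chi)}{\sqrt q},\qquad T_m(\chi)=g(\chi)^m\,\overline{g(\chi^m)}\quad(\chi\ne1),$$
and $T_m(1)=0$. Then $|T_m|\le1$, $T_m(\chi^p)=T_m(\chi)$ and $T_m(\bar\chi)=\overline{T_m(\chi)}$. For a function $f$ on the character group, let
$$\|f\|=\max_{u\in\ff_q^*}\Big|\frac1N\sum_\chi f(\chi)\bar\chi(u)\Big|.$$

Let $m=n+1$ and $u=b/a^m$. The proof of \cite[Lemma 2.1]{MW} gives
$$q(q-1)N_m(a,b)=q^m-1+(-1)^n\sum_\chi G(\chi)^mG(\bar\chi^m)\bar\chi((-1)^mu).$$
Separating the trivial character, we find
$$N_m(a,b)=\frac{q^n}{q-1}+\frac{(-1)^nq^{n/2}}N\sum_\chi T_m(\chi)\bar\chi(u),$$
and hence
\begin{equation}\label{red}
\big|\Delta(q,m-1)-\sqrt q\,\|T_m\|\big|\le 1/N.
\end{equation}

We now study the relations among the $g(\chi)$. Fix a prime of $\bar\qq$ above $p$, with Teichm\"uller character $\omega$. Identify $x\in R=\frac1N\zz/\zz$ with the character $\omega^{-Nx}$. Call a function $e:R\setminus\{0\}\to\zz$ a \emph{relation} if $\prod_x g(x)^{e(x)}$ is a root of unity.

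Put $B(x)=\{x\}-\frac12$ for $x\ne0$, and $B(0)=0$. Let $U_d=(\zz/d\zz)^*$. By Stickelberger's theorem, the valuations of $g(x)$ at the primes above $p$, normalized by $v(p)=1$, are the numbers $\sum_{j=0}^{r-1}B(tp^jx)$ with $t\in U_N$. Moreover $g(x)$ is a unit at all other primes, and all its conjugates have absolute value $1$. So, by Kronecker's theorem, $e$ is a relation if and only if
\begin{equation}\label{stick}
\sum_x e(x)\sum_{j=0}^{r-1}B(tp^jx)=0\qquad\text{for all }t\in U_N.
\end{equation}

The description of such relations by distributions is classical; see Yamamoto \cite{Ya} and Kubert \cite{Ku}. We recall it within the next proof. The additional point we need is that the distributions are spanned by ones with small support.

\begin{lemma}\label{graph}
There is a graph on $R\setminus\{0\}$, of maximal degree at most $4r^2\tau(N)^4$, with the following property. If the supports of $e'$ and $e''$ are disjoint and not joined by any edge, and $e'+e''$ is a relation, then $e'$ and $e''$ are relations.
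\end{lemma}

\begin{proof}
A \emph{distribution} is a function $\phi:R\to\cc$ such that $\sum_{\ell y=x}\phi(y)=\phi(x)$ for every prime $\ell\mid N$ and every $x\in\ell R$. The functions $x\mapsto B(tx)$, $t\in U_N$, are odd distributions. For $d\mid N$ put
$$\phi_d=\sum_{a\in U_d}\phi(a/d)[a]\in\cc[U_d],$$
and let $\pi_d$ denote reduction modulo $d$ on group rings. The defining condition says that, whenever $\ell d\mid N$,
\begin{equation}\label{dist}
\pi_d\phi_{\ell d}=\begin{cases}\phi_d&\text{if }\ell\mid d,\\(1-[\ell])\phi_d&\text{if }\ell\nmid d.\end{cases}
\end{equation}
Thus, if $\xi$ is a primitive Dirichlet character of conductor $f$ and $f\mid d\mid N$, then
\begin{equation}\label{euler}
\xi(\phi_d)=\xi(\phi_f)\prod_{\ell\mid d}(1-\xi(\ell)).
\end{equation}
Hence $\phi$ is determined by the numbers $\xi(\phi_f)$. If $\phi$ is odd, these vanish for even $\xi$. For $\phi(x)=B(tx)$ and odd $\xi$ they equal $\bar\xi(t)B_{1,\xi}$, where the generalized Bernoulli number $B_{1,\xi}$ is non-zero. By the linear independence of characters, the functions $B(tx)$ span the odd distributions. In view of (\ref{stick}), $e$ is a relation if and only if
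$$\langle e,\phi\rangle:=\sum_xe(x)\sum_{j=0}^{r-1}\big(\phi(p^jx)-\phi(-p^jx)\big)=0$$
for all distributions $\phi$.

Fix $c\mid N$. For each prime $\ell\mid N$, let $N'$ be the prime-to-$\ell$ part of $N$, and choose $\sigma_\ell\in U_N$ as follows. If $\ell\nmid c$, take $\sigma_\ell\equiv\ell\pmod{N'}$. If $\ell\mid c$, take $\sigma_\ell\equiv1\pmod{N'}$ such that its image generates the cyclic kernel of $U_c\to U_{c/\ell}$. For each element of $U_c$ fix one lift $b\in U_N$, and define
$$\phi_d=\pi_d\Big([b]\prod_{\ell\mid d}(1-[\sigma_\ell])\Big)\quad\text{if }c\mid d,\qquad\phi_d=0\quad\text{if }c\nmid d.$$
Then (\ref{dist}) is clear if $c\mid d$ or if $c\nmid\ell d$. In the remaining case $\sigma_\ell\equiv1\pmod d$, and both sides vanish. So $\phi$ is a distribution. We call it \emph{basic} of level $c$.

The basic distributions span all distributions. Indeed, let $\phi\ne0$ be a distribution, and take the least $c$ with $\phi_c\ne0$. By (\ref{dist}), $\pi_{c/\ell}\phi_c=0$ for all $\ell\mid c$. So every character of $U_c$ which kills $\prod_{\ell\mid c}(1-[\sigma_\ell])$ also kills $\phi_c$, and $\phi_c$ is a multiple of this product in $\cc[U_c]$. Subtracting a combination of basic distributions of level $c$, we make $\phi_d=0$ for all $d\le c$. Now repeat.

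Each point in the support of a basic distribution has the form $b\prod_{\ell\in S}\sigma_\ell/d$, where $c\mid d\mid N$ and $S$ is a set of primes dividing $d$. So each support has at most $\tau(N)^2$ points. Conversely, the point, $c$ and $S$ determine $b$ modulo $c$. So each point lies in the support of at most $\tau(N)^2$ basic distributions.

Join $x\ne y$ if the support of some basic distribution meets both $\{\pm p^jx\}_j$ and $\{\pm p^jy\}_j$. The degree bound follows from the last paragraph. For $e',e''$ as in the statement and $\phi$ basic, at most one of $\langle e',\phi\rangle$ and $\langle e'',\phi\rangle$ is non-zero. Their sum is zero, so both vanish.
\end{proof}

Next we find the relations with one or two terms. We use the method of Koblitz and Rohrlich \cite{KR}; see also Aoki \cite{Ao} for Gauss sums with a real power.

\begin{lemma}\label{short}
Let $q$ be sufficiently large.

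{\rm(a)} If $x$ has order $d\ge q^{1/3}$ and $g(x)$ is a root of unity, then $q$ is a square and $d\mid\sqrt q+1$.

{\rm(b)} If $x$ and $y$ have orders at least $q^{2/3}$ and $g(x)g(y)$ is a root of unity, then $y=-p^jx$ for some $j$.
\end{lemma}

\begin{proof}
For $d\mid N$ put $V_d=U_d/\langle p\rangle$. We identify characters with the primitive characters inducing them. Let $\xi$ be an odd character of $V_N$, and put $\beta(x,\xi)=\varphi(N)^{-1}\sum_{t\in U_N}B(tx)\xi(t)$. By (\ref{stick}), every relation satisfies $\sum_xe(x)\beta(x,\xi)=0$. Let $x=a/d$ have order $d$. Then $\beta(x,\xi)=0$ unless $\xi$ factors through $V_d$, and in that case (\ref{euler}) gives
\begin{equation}\label{beta}
\beta(x,\xi)=\frac{\bar\xi(a)B_{1,\xi}}{\varphi(d)}\prod_{\ell\mid d}(1-\xi(\ell)).
\end{equation}

Suppose that $d'\mid N$, $d'\ge q^{1/4}$, and that $\ell\nmid pd'$ is prime. Then the order $i$ of $\ell$ in $V_{d'}$ satisfies
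\begin{equation}\label{order}
i\ge\frac{\log q}{64\log\ell}.
\end{equation}
To see this, write $\ell^i\equiv p^j\pmod{d'}$. Choose $1\le s\le8$ and $|j'|\le r/8$ with $sj\equiv j'\pmod r$. Then $d'$ divides one of the non-zero integers $\ell^{is}-p^{|j'|}$ and $\ell^{is}p^{|j'|}-1$. So $q^{1/4}\le\ell^{8i}q^{1/8}$.

Now let $x$ have order $d\ge q^{1/3}$. If $-1\in\langle p\rangle$ modulo $d$, then $d\mid p^{r'/2}+1$, where $r'\mid r$ is the order of $p$ modulo $d$. The size of $d$ forces $r'=r$, so $d\mid\sqrt q+1$.

Assume instead that $-1\notin\langle p\rangle$. We claim that $\beta(x,\xi)\ne0$ for more than half of the odd characters $\xi$ of $V_d$. This will prove (a). Note that the proportion of odd characters which are trivial on a given subgroup $W\subset V_d$ is at most $1/|W|$.

For a prime $\ell\mid d$, write $d=\ell^vd'$ with $\ell\nmid d'$. We have $\xi(\ell)=1$ exactly when $\xi$ is trivial on the preimage $W_\ell\subset V_d$ of $\langle\ell\rangle\subset V_{d'}$. If $d'<q^{1/4}$, then
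$$|W_\ell|\ge|V_d|/|V_{d'}|\ge\varphi(\ell^v)/r\ge q^{1/12}/(2r).$$
If $d'\ge q^{1/4}$, then $p$ has order at least $r/4$ modulo $d'$. So $|V_d|/|V_{d'}|\ge(\ell-1)/4$, and (\ref{order}) gives $|W_\ell|\ge(\ell-1)\log q/(256\log\ell)$. In both cases $|W_\ell|\gg\log q$. Since $N$ has $o(\log q)$ distinct prime factors, the claim follows from (\ref{beta}).

For (b), let $x=a_1/d_1$ and $y=a_2/d_2$ have orders $d_1,d_2\ge q^{2/3}$, and put $d=\gcd(d_1,d_2)$. The claim applies to both $x$ and $y$, and $\beta(x,\xi)=-\beta(y,\xi)$. Hence more than half of the odd characters of $V_{d_1}$ factor through $V_d$. So the kernel of $U_{d_1}\to U_d$ lies in $\langle p\rangle$, and $d\ge\varphi(d_1)/r>\sqrt q$. Then $p$ has order $r$ modulo $d$, and the kernel is trivial. The same holds for $d_2$. After possibly exchanging $x$ and $y$, either $d_1=d_2$, or $d_1=2d_2$ with $d_2$ odd.

In the second case, (\ref{beta}) gives $|1-\xi(2)|=1$, and so $\xi(2^6)=1$, for more than half of the odd characters of $V_{d_2}$. Thus $2^6=1$ in $V_{d_2}$, contrary to (\ref{order}). In the first case $\xi(-a_2/a_1)=1$ for more than half of the odd characters of $V_d$, so $-a_2/a_1\in\langle p\rangle$.
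\end{proof}

We now let $m$ vary. Let $M$ be a common multiple of $N$ and of the order of the torsion subgroup of the group generated by the $g(\chi)$, $\chi\neq1$. By the Kronecker--Weyl theorem, the points $(g(\chi)^{Mj})_{\chi\ne1}$, $j\ge0$, are equidistributed in a compact group. Let $z=(z_\chi)$ be a Haar-random element of this group. Then $\EE\prod z_\chi^{e(\chi)}$ equals $1$ if $e$ is a relation, and $0$ otherwise.

Fix $m_0\ge2$. Since $T_{m_0+Mj}(\chi)=T_{m_0}(\chi)g(\chi)^{Mj}$, we consider
$$t_u=\frac{\sqrt q}N\sum_{\chi\ne1}T_{m_0}(\chi)\bar\chi(u)z_\chi,\qquad Y_u=t_u-\EE t_u\qquad(u\in\ff_q^*).$$
These variables are real, because $z_{\bar\chi}=\bar z_\chi$. In the rest of this section $q\to\infty$, and all estimates are uniform in $m_0$, $u$ and $v$.

\begin{lemma}\label{gauss}
We have $|\EE t_u|\le1+o(1)$, and
\begin{equation}\label{cov}
\EE Y_uY_v=\#\{0\le j<r: v^{p^j}=u\}-\vartheta\,\frac{r\gcd(m_0,N)}N+O(q^{-1/4})
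\end{equation}
for some $\vartheta\in[0,1]$. For real $\lambda,\lambda'$ with $|\lambda|,|\lambda'|\le\log q$, we have
\begin{equation}\label{mgf}
\log\EE\, e^{\lambda Y_u+\lambda'Y_v}=\tfrac12\EE(\lambda Y_u+\lambda'Y_v)^2+O(q^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{short}(a), $\EE z_\chi\ne0$ for at most $\sqrt q+q^{1/3}\tau(N)$ characters. This bounds $\EE t_u$.

Take two disjoint sets of characters not joined by any edge. By Lemma \ref{graph}, the mixed moments of the two corresponding families of variables $z_\chi$ factor. So these families are independent; that is, our graph is a dependency graph. Put $D=4r^2\tau(N)^4+1\ll_\eps q^\eps$.

Expand $\EE Y_uY_v$ as a sum over pairs $(\chi,\rho)$ of multiples of $\EE z_\chi z_\rho-\EE z_\chi\EE z_\rho$. Only equal or adjacent pairs contribute. So the pairs containing a character of order less than $q^{2/3}$ contribute $O(q^{-1/3}\tau(N)D)$. By Lemma \ref{short}, the other pairs contribute exactly when $\rho$ is one of the $r$ distinct characters $\bar\chi^{p^j}$. The contribution is then $qN^{-2}|T_{m_0}(\chi)|^2\chi(v^{p^j}/u)$. Here $|T_{m_0}(\chi)|^2$ is $1/q$ if $\chi^{m_0}=1$, and $1$ otherwise. Therefore
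$$\EE Y_uY_v=\sum_{j=0}^{r-1}\frac1N\sum_{\chi^{m_0}\ne1}\chi(v^{p^j}/u)+O(q^{-1/4}).$$
The sum over the subgroup $\chi^{m_0}=1$ is $0$ or $\gcd(m_0,N)$, and (\ref{cov}) follows.

We use the following theorem of F\'eray, M\'eliot and Nikeghbali \cite[\S9.1]{FMN}. Consider a sum of at most $N$ real random variables, each bounded by $\gamma$, with a dependency graph of maximal degree at most $D-1$. Then its cumulants satisfy
$$|\kappa_j|\le2^{j-1}j^{j-2}ND^{j-1}\gamma^j.$$
Taking real parts term by term, we apply this to $\lambda t_u+\lambda't_v$, with $\gamma\ll q^{-1/2}\log q$. Then $|\kappa_j|/j!\le N(2eD\gamma)^j$. So the cumulant series has radius of convergence greater than $1$, and $\sum_{j\ge3}|\kappa_j|/j!\ll N(D\gamma)^3\ll q^{-1/4}$. This proves (\ref{mgf}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat each class $m\equiv m_0\pmod M$ separately. The upper density of the $j$ for which $(g(\chi)^{Mj})_\chi$ lies in a closed set is at most the probability of that set.

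(a) Put $y=\sqrt{2(1+\eta)\log q}$. If $u$ has degree $s$ over $\ff_p$, then $\EE Y_u^2\le r/s+O(q^{-1/4})$ by (\ref{cov}). Markov's inequality and (\ref{mgf}), with $\lambda=\pm ys/r$ and $\lambda'=0$, give
$$\PP(|Y_u|\ge y)\le(2+o(1))e^{-y^2s/(2r)}\le3p^{-(1+\eta)s}.$$
There are at most $p^s$ such $u$. Hence
$$\PP\big(\max_u|Y_u|\ge y\big)\le3\sum_{s\ge1}p^{-\eta s}=\frac3{p^\eta-1}.$$
By (\ref{red}) and the bound for $\EE t_u$, the inequality $\Delta(q,m-1)>y+2$ implies $\max_u|Y_u|\ge y$ at the corresponding point. This proves (a).

(b) The classes with $\gcd(m_0,N)>\sqrt q$ form a proportion at most $\tau(N)/\sqrt q$ of all classes, and we discard them. Let $\cU$ contain one element from each Galois orbit of elements of $\ff_q^*$ of degree $r$ over $\ff_p$. Then $|\cU|\gg q/r$. By (\ref{cov}), the $Y_u$ with $u\in\cU$ have variances $1+O(q^{-1/4})$ and covariances $O(q^{-1/4})$. Put
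$$w=\tfrac14(\log q)^{1/4},\qquad\lambda=\sqrt{2\log q}-2w,\qquad W_u=e^{\lambda Y_u-\lambda^2/2}.$$
By (\ref{mgf}), $\EE W_u=1+o(1)$ and $\EE W_uW_v=1+o(1)$ for distinct $u,v\in\cU$. Also
$$\EE\big(W_u\mathbf 1_{|Y_u-\lambda|\ge w}\big)\le e^{-w}\,\EE\big(W_u(e^{Y_u-\lambda}+e^{\lambda-Y_u})\big)\ll e^{-w}.$$
So $Z=|\cU|^{-1}\sum_{u\in\cU}W_u\mathbf 1_{|Y_u-\lambda|<w}$ has mean $1+o(1)$. When $|Y_u-\lambda|<w$, we have $W_u\le e^{\lambda^2/2+\lambda w}=qe^{-w\sqrt{2\log q}}$. Therefore
$$\EE Z^2\le1+o(1)+O\big(re^{-w\sqrt{2\log q}}\big)=1+o(1).$$
Hence $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge1-o(1)$. It follows that the closed event $\max_uY_u\le\sqrt{2\log q}-3w$ has probability $o(1)$. By (\ref{red}) and the bound for $\EE t_u$, this event occurs whenever $\Delta(q,m-1)\le\sqrt{2\log q}-4w$.
\end{proof}

{\bf Remark}. For $n=Mj$ and $\chi\ne1$ we have $T_{n+1}(\chi)=g(\chi)^{Mj}$. These numbers are all close to $1$ for a set of $j$ of positive lower density, and then $\|T_{n+1}\|$ is close to $(q-2)/(q-1)$. So Theorem \ref{main}(a) fails without an exceptional set, and Theorem \ref{odd} fails for even $n$ when $q$ is large. The dependence on $p$ in Theorem \ref{main}(a) is also genuine. If $p$ is fixed and $\gcd(m_0,N)\le\sqrt q$, then $Y_1/\sqrt r$ tends to a standard normal variable by Lemma \ref{gauss}. Thus, for any fixed $C$, the lower density of the $n$ with $\Delta(q,n)>C\sqrt{\log q}$ stays away from $0$ as $r\to\infty$.

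\section{Proof of Theorem \ref{power}}

Fix $k\ge2$. Implied constants may depend on $k$ and $\eps$, and $\eps$ may change from line to line. For $A\ge1$, let $\cA$ be the set of positive integers $a\le A$ prime to $pN$. Then
$$|\cA|\ge\max\Big(1,\ A\frac{\varphi(pN)}{pN}-\tau(pN)\Big)\gg Aq^{-\eps}.$$
The symbol $\ba$ denotes a tuple in $\cA^{2k}$ with $a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}$. We call $\ba$ \emph{diagonal} if its second half is a permutation of its first half. There are at most $A^{2k-1}$ tuples, and at most $k!A^k$ of them are diagonal. For a function $f$ on the character group, put
$$f_\ba(\chi)=\prod_{i=1}^kf(\chi^{a_i})\overline{f(\chi^{a_{k+i}})}.$$

The first lemma removes the maximum over $u$. Averaging over small multipliers is a familiar device for sums with exponential functions; compare \cite{FS}.

\begin{lemma}\label{dilate}
We have
$$\|f\|^{2k}\ll q^\eps A^{1-2k}\,\frac1N\sum_\chi\sum_\ba f_\ba(\chi).$$
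\end{lemma}

\begin{proof}
Let $S_\chi(z)=\sum_{a\in\cA}f(\chi^a)z^a$. Each map $\chi\mapsto\chi^a$ is a permutation, so
$$|\cA|\sum_\chi f(\chi)\bar\chi(u)=\sum_\chi S_\chi(\bar\chi(u)).$$
The polynomial $S_\chi^k$ has at most $kA$ non-zero coefficients, and the sum of the squares of their absolute values is $\sum_\ba f_\ba(\chi)$. So $|S_\chi(z)|^{2k}\le kA\sum_\ba f_\ba(\chi)$ for $|z|=1$. Now apply H\"older's inequality.
\end{proof}

Write $P_\ba=g_\ba$. We express $P_\ba$ through Katz's hypergeometric sheaves. Such sheaves are the standard tool for the equidistribution of Gauss sums; see \cite{GKM, RL}.

\begin{lemma}\label{sheaf}
Let $\ba$ be non-diagonal and let $\ell\ne p$ be prime. There are integers $1\le\mu\le D\le kA$, unchanged when the two halves of $\ba$ are exchanged, and for each $h\ge1$ a $\bar\qq_\ell$-sheaf $\cH_h$ on $\Gm$ over $\ff_q$, with the following properties.

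{\rm(i)} $\cH_h$ is a geometrically irreducible middle extension of rank $hD$, everywhere tame and mixed of weight at most $0$. It is lisse outside one point, where its stalk has dimension $hD-1$.

{\rm(ii)} The largest Jordan block occurring in its local monodromies at $0$ and $\infty$ has size $h\mu$.

{\rm(iii)} Let $\theta_h$ be its trace function. Then $q^{-1/2}\sum_{t\in\ff_q^*}\theta_h(t)\chi(t)$ equals $P_\ba(\chi)^h$ if $\chi\ne1$, and has absolute value at most $1$ if $\chi=1$.
\end{lemma}

\begin{proof}
Write $[a]$ for the map $t\mapsto t^a$. Let $K$ be the multiplicative $!$-convolution of the objects $[a_i]_*\cL_\psi[1]$ and $[-a_{k+i}]_*\cL_{\bar\psi}[1]$, $1\le i\le k$, each taken $h$ times. By \cite{De}, $K$ is mixed of weight at most $2kh$. The sum of its trace function against $\chi$ is $q^{kh}P_\ba(\chi)^h$.

Geometrically, $[a]_*\cL_\psi$ is a multiplicative translate of the Kloosterman sheaf formed from all the characters of order dividing $a$ \cite[5.6.2]{GKM}. So $K$ is geometrically a translate of the hypergeometric complex of \cite[8.2]{ESDE} attached to two lists of characters. The first list consists of $h$ copies of the characters of order dividing $a_i$, for each $i\le k$. The second is formed in the same way from the $a_{k+i}$.

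The two lists have the same length. They are different: remove the entries common to the two halves of $\ba$, and consider a character whose order is the largest remaining entry. After cancelling common characters, we get two disjoint lists of length $hD$, with $1\le D\le kA$. Let $h\mu$ be the largest multiplicity occurring in them.

By the cancellation theorem \cite[8.4.7]{ESDE}, $K$ is perverse. Its geometric constituents are a translate of the hypergeometric object of the disjoint lists, occurring once, and Kummer objects $\cL_\alpha[1]$ for the cancelled characters $\alpha$. Frobenius preserves the class of Kummer objects, so the hypergeometric constituent comes from a constituent $\cH[1]$ of $K$ over $\ff_q$. The sheaf $\cH$ has weights at most $2kh-1$ by \cite[5.3.1]{BBD}. Let $\cH_h$ be its constant twist by $-q^{1/2-kh}$. Then (i) and (ii) follow from \cite[8.4.2]{ESDE}: the local monodromy at the singular point is a tame pseudoreflection, and at $0$ and $\infty$ each character of the corresponding list gives one Jordan block, of size equal to its multiplicity.

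The order of each $\alpha$ divides some $a_i$, so it is prime to $N$. For $\chi\ne1$ the Kummer sheaf $\cL_\alpha\otimes\cL_\chi$ is therefore non-trivial, and has no cohomology. The trace formula gives (iii) for $\chi\ne1$. Finally, by (i), the only non-zero compactly supported cohomology of $\cH_h$ is a one-dimensional $H^1_c$, of weight at most $1$. This gives (iii) for $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}{\rm(a)}]
After shifting $I$ by $1$, we sum over $m=n+1\in I$. Take $k=2$. For $\chi\ne1$ we have
$$(T_m)_\ba(\chi)=P_\ba(\chi)^m\,\overline{P_\ba(\chi^m)},\qquad|P_\ba(\chi)|=1.$$
Let $\ba$ be non-diagonal. By Lemma \ref{sheaf} with $h=1$, we can write $P_\ba(\rho)=\sum_tc(t)\rho(t)$ for all $\rho$, with $c(t)\ll Aq^{-1/2}$. (The correction at $\rho=1$ changes each $c(t)$ by at most $2/N$.) If $\chi$ has order $d>1$, then $\chi(t)$ runs $N/d$ times through the $d$-th roots of unity. Summing geometric series, we get
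$$\sum_{m\in I}(T_m)_\ba(\chi)\ll\frac A{\sqrt q}\sum_t\Big|\sum_{m\in I}\big(P_\ba(\chi)\bar\chi(t)\big)^m\Big|\ll\frac A{\sqrt q}\cdot\frac Nd\,(L+d\log q).$$
The mean of $N/d$ over $\chi$ is at most $\tau(N)$, and $L\ge q$. We bound the diagonal terms trivially. Lemma \ref{dilate} now gives
$$\frac1L\sum_{m\in I}\|T_m\|^4\ll q^\eps\big(A^{-1}+Aq^{-1/2}\big).$$
Take $A=q^{1/4}$ and use (\ref{red}).
\end{proof}

For short intervals we need square-root cancellation over two characters.

\begin{lemma}\label{triple}
If $\ba$ is non-diagonal and $h\ge2$, then
$$\frac1{N^2}\sum_{\chi,\rho}P_\ba(\chi)^hP_\ba(\rho)\overline{P_\ba(\rho\chi^h)}\ll\frac{hA^2}q.$$
\end{lemma}

\begin{proof}
Exchanging the halves of $\ba$ replaces $P_\ba$ by its complex conjugate. Let $\cH_1'$ and $\theta_1'$ belong to the exchanged tuple. Substitute Lemma \ref{sheaf}(iii) for each of the three factors. This changes at most $3N$ terms, each by at most $2$. By orthogonality, the left side equals
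$$q^{-3/2}\sum_{t\in\ff_q^*}\theta_h(t^h)\theta_1(t)\theta_1'(t^{-1})+O(1/q).$$
The summand is the trace function of the tame sheaf $\cG=[h]^*\cH_h\otimes\cH_1\otimes[-1]^*\cH_1'$. It has weights at most $0$. It has no punctual sections, so $H^0_c(\cG)=0$.

We show that $H^2_c(\cG)=0$, working geometrically on a dense open set. Choose $0$ or $\infty$ so that $\cH_h$ has a Jordan block of size $h\mu$ there. Pullback by $[h]$ preserves the block sizes. Pullback by $[p]$ also preserves irreducibility. So, by Clifford's theorem, $[h]^*\cH_h$ is a direct sum of irreducible sheaves which are translates of one another by $h$-th roots of unity. Such translations preserve tame local monodromy at $0$ and $\infty$. Hence every summand has a block of size $h\mu$ at the chosen point. But the blocks of $\cH_1\otimes[-1]^*\cH_1'$ there have size at most $2\mu-1<h\mu$. So no summand embeds in the dual of this tensor product, and $H^2_c(\cG)=0$.

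By the Euler--Poincar\'e formula for tame sheaves on $\Gm$, $\dim H^1_c(\cG)$ is the sum of the drops in stalk dimension. The first factor of $\cG$ has at most $h$ singular points, and each other factor has one. So
$$\dim H^1_c(\cG)\le h\cdot D^2+2\cdot hD\cdot D=3hD^2.$$
By Deligne's theorem \cite{De}, the sum over $t$ has absolute value at most $3hD^2\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}{\rm(b)}]
Again we sum over $m=n+1\in I$. By Theorem \ref{old}, we may assume that $L^{k+1}\ge q^2$. Put
$$H=\big(L^{k+1}/q^2\big)^{1/(2k^2+3k-1)},\qquad A=(q/H)^{1/(k+1)},$$
so that $1\le H\le L$ and $A\ge1$. For $2\le h\le H$, define
$$Q(\chi,\rho)=\sum_\ba P_\ba(\chi)^hP_\ba(\rho)\overline{P_\ba(\rho\chi^h)}.$$
This is the sum of the squared absolute values of the coefficients of the polynomial
$$\Big(\sum_{a\in\cA}g(\chi^a)^hg(\rho^a)\overline{g(\rho^a\chi^{ah})}\,z^a\Big)^k.$$
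So $0\le Q\le A^{2k-1}$. For $\chi\ne1$ we have $\sum_\ba(T_{m+h}\overline{T_m})_\ba(\chi)=Q(\chi,\chi^m)$.

If $\chi$ has order at least $L$, the characters $\chi^m$ with $m\in I$ are distinct. There are at most $L\tau(N)$ other characters $\chi$. By positivity and Lemma \ref{triple},
\begin{align*}
\sum_{m\in I}\sum_\chi Q(\chi,\chi^m)&\le\sum_{\chi,\rho}Q(\chi,\rho)+L^2\tau(N)A^{2k-1}\\
&\ll q^2A^k+qhA^{2k+1}+q^{1+\eps}A^{2k-1}.
\end{align*}
Lemma \ref{dilate} and the choice of $A$ and $H$ now give
\begin{equation}\label{corr}
\frac1L\sum_{m\in I}\|T_{m+h}\overline{T_m}\|^{2k}\ll\frac{q^\eps}L\big(qA^{1-k}+HA^2\big)\ll q^\eps H^{-2k}.
\end{equation}

For each $m$ choose $u_m$ and a sign so that $v_m(\chi)=\pm T_m(\chi)\bar\chi(u_m)$ has mean $\|T_m\|$ over $\chi$. Split $I$ into $O(L/H)$ blocks $J$ of at most $H$ consecutive integers. We apply the Cauchy--Schwarz inequality, and bound trivially the pairs of indices at distance at most $1$. This gives
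$$\Big(\sum_{m\in J}\|T_m\|\Big)^2\le\frac1N\sum_\chi\Big|\sum_{m\in J}v_m(\chi)\Big|^2\le3H+2\sum_{m\in J}\sum_{2\le h\le H}\|T_{m+h}\overline{T_m}\|.$$
Apply the Cauchy--Schwarz inequality over the blocks, then H\"older's inequality and (\ref{corr}). We obtain
$$\Big(\frac1L\sum_{m\in I}\|T_m\|\Big)^2\ll\frac1H+\frac1{HL}\sum_{2\le h\le H}\sum_{m\in I}\|T_{m+h}\overline{T_m}\|\ll\frac{q^\eps}H.$$
Together with (\ref{red}), this proves (b).
\end{proof}

\begin{cor}\label{both}
For each $\eps>0$ there is a $\delta>0$ with the following property. If $X\ge q^{30/61+\eps}$, then all but $O_\eps(Xq^{-\delta})$ positive integers $n\le X$ satisfy
$$\left|N_{n+1}(a,b)-\frac{q^n-1}{q-1}\right|\le q^{-\delta}\min(n,\sqrt q)\,q^{\frac{n-1}2}\qquad\text{for all }a,b\in\ff_q^*.$$
\end{cor}

\begin{proof}
Cover $[1,X]$ by $O(X/L)$ intervals of $L=\lfloor\min(X,\sqrt q)\rfloor$ integers, and take $k=7$ in Theorem \ref{power}(b). The mean of $\Delta(q,n)$ over $n\le X$ is at most $q^{30/59+o(1)}L^{-2/59}$. This is $O(q^{-3\delta}L)$ for some $\delta>0$ depending only on $\eps$. So $\Delta(q,n)\le q^{-2\delta}L$ with $O(Xq^{-\delta})$ exceptions. It remains to note that $\min(n,\sqrt q)\ge q^{-\delta}L$ for $n\ge Xq^{-\delta}$.
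\end{proof}

\section{Proof of Theorem \ref{odd}}

We use the following elementary inequality.

\begin{lemma}\label{three}
If $|z_1|=|z_2|=|z_3|=1$, then
$$\operatorname{Re}(z_1+z_2+z_3)\le\tfrac{13}5+\tfrac12\operatorname{Re}(z_1z_2z_3).$$
\end{lemma}

\begin{proof}
Put $z=z_1z_2$. Then $\operatorname{Re}(z_1+z_2)\le|z_1+\bar z_2|=|1+z|$, and $\operatorname{Re}(z_3(1-z/2))\le|1-z/2|$. Since $|1+z|^2+2|1-z/2|^2=9/2$, the Cauchy--Schwarz inequality gives $|1+z|+|1-z/2|\le3\sqrt3/2<13/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Here $m=n+1$ is even. Choose $u$ and a sign so that $Z(\chi)=\pm T_m(\chi)\bar\chi(u)$ has mean $\|T_m\|$. Let $\rho$ be the quadratic character, and put
$$J(\chi)=q^{-1/2}\sum_{t\ne0,1}\chi(4t(1-t)).$$
If $\chi^2\ne1$, then $J(\chi)=\chi(4)g(\chi)^2\overline{g(\chi^2)}$. The Davenport--Hasse duplication formula reads $g(\chi)g(\chi\rho)=\bar\chi(4)g(\chi^2)g(\rho)$. Since $\rho^m=1$ and $g(\rho)^m=\pm1$, we obtain
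\begin{equation}\label{dup}
Z(\chi)Z(\chi\rho)\overline{Z(\chi^2)}=s\,\overline{J(\chi^m)}\qquad\text{if }\chi^{2m}\ne1,
\end{equation}
where $s=\pm1$ does not depend on $\chi$.

The mean of $\sqrt q\,J(\chi^m)$ over all $\chi$ counts the $t$ with $(4t(1-t))^m=1$. So it lies between $0$ and $2d$. The characters with $\chi^m=1$ contribute $d(N-1)/N$ to this mean. Those with $\chi^m=\rho$ contribute at most $d/N$ in absolute value. Hence
\begin{equation}\label{jac}
\Big|\frac1N\sum_{\chi^{2m}\ne1}J(\chi^m)\Big|\le\frac{d(1+2/N)}{\sqrt q}\le\frac{2d}{\sqrt q}.
\end{equation}

Put $F(\chi)=1-\operatorname{Re}Z(\chi)\ge0$. If $\chi^{2m}\ne1$, then Lemma \ref{three} and (\ref{dup}) give
$$F(\chi)+F(\chi\rho)+F(\chi^2)\ge\tfrac25-\tfrac s2\operatorname{Re}J(\chi^m).$$
If $\chi^{2m}=1$, then $|Z(\chi^2)|\le q^{-1/2}$, and the left side is at least $1-3^{-1/2}>2/5$. Now average over $\chi$. The map $\chi\mapsto\chi^2$ is two-to-one onto its image, so (\ref{jac}) yields
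$$4(1-\|T_m\|)=\frac4N\sum_\chi F(\chi)\ge\frac25-\frac d{\sqrt q}.$$
By (\ref{red}), $\Delta(q,n)\le\frac9{10}\sqrt q+\frac d4+\frac1N$. Since $d\ge2$ and $N\ge2$, the last term is at most $d/4$.
\end{proof}

\end{document}
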